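\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\sgn}{sgn}

\title{Generalised Witt algebras and operators of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a nonzero additive subgroup of a field $\kk$ of characteristic zero.
Sierra and \v{S}penko mapped the enveloping algebra of the generalised Witt algebra $W_\Gamma$ to a skew group ring $\kk[a,b]\rtimes\Gamma$, and proved that the image, and so $U(W_\Gamma)$ itself, is noetherian on neither side.
We give a shorter proof, which tests an ideal against a single module.
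Every element of the ideal acts with rank at most one, while the images of these operators span an infinite-dimensional space.
This rules out finite generation.

The same argument applies directly to every infinite-dimensional Lie algebra of vector fields on an irreducible curve, and reproves a recent theorem of Buzaglo and Ingalls.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is a field of characteristic zero and $\Gamma\neq 0$ is an additive subgroup of $\kk$, not necessarily finitely generated.
We write $W_\Gamma$ for the {\em generalised Witt algebra}, which has basis $\{e_\mu \mid \mu\in\Gamma\}$ and bracket $[e_\mu,e_\nu]=(\nu-\mu)e_{\mu+\nu}$.
Consider the skew group ring
\[
T=\kk[a,b]\rtimes\Gamma=\bigoplus_{\mu\in\Gamma}\kk[a,b]\,t^\mu,
\qquad t^\mu t^\nu=t^{\mu+\nu},
\qquad t^\mu f(a,b)=f(a+\mu,b)\,t^\mu .
\]
The assignment $e_\mu\mapsto (a+b\mu)t^\mu$ extends to an anti-homomorphism $\Phi\colon U(W_\Gamma)\to T$, whose image we call $B$.
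Sierra and \v{S}penko \cite[Proposition~4.3]{SS} proved that $B$ is neither left nor right noetherian.
More precisely, for $0\neq\mu\in\Gamma$ put
\[
p_\mu=e_\mu e_{3\mu}-e_{2\mu}^2-\mu e_{4\mu},
\qquad I=B\,\Phi(p_\mu)\,B .
\]
Their result is that $I$ is finitely generated on neither side.
The purpose of this note is to give a simpler proof of this statement, which is Theorem~\ref{thm:main} below.

The idea is the following.
Vector fields on a line act on the space $N$ of functions.
Adjoin to $N$ one vector $w$, which each vector field sends to its divergence.
An operator which kills $N$ has rank at most one on $N\oplus\kk w$.
Now $p_\mu$ kills $N$, and hence so does the ideal it generates.
But $p_\mu w$ generates an infinite-dimensional submodule, and the images of finitely many operators of rank one cannot span such a space.

We recall the earlier proofs.
That the enveloping algebra of the Witt algebra is not noetherian was discovered by Sierra and Walton \cite{SW1}, who used noncommutative projective geometry.
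They gave an algebraic proof in \cite{SW2}, which is the source of the element $p_1$ and of the case $\Gamma=\ZZ$ of the theorem.
The shortest proof known to us, and the closest to ours, is that of \cite[Section~4]{SS}.
It computes $\Phi(p_\mu)$ in $T$, shows that $I=b(1-b)T$ by a commutator calculation and an induction, and then expands products of arbitrary length, once on each side, to compare graded pieces.
Buzaglo \cite{Buz} generalised that argument in his work on Krichever--Novikov algebras.
For later results on $B$ and related rings, see \cite{PT,ST}.

The map $\Phi$ and the element $p_\mu$ are taken from \cite{SW2,SS}, and the module we use is also well known (see Remark~\ref{rem:families}).
Our contribution is the observation that this module replaces all three steps above.
We never determine $I$, expand long products or use a grading; it is enough to apply $p_\mu$ to a basis.

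The general principle is Lemma~\ref{lem:rank}, and we apply it to $B$ in Section~\ref{sec:witt}.
These two sections quote no outside results.
Section~\ref{sec:fields}, which is not needed for the main theorem, treats arbitrary infinite-dimensional Lie algebras of vector fields on a curve in the same way.
Buzaglo and Ingalls \cite{BI} showed that their enveloping algebras are not noetherian by first proving a structure theorem for such Lie algebras.
In Theorem~\ref{thm:fields} we need only the Wronskian test for linear dependence.

\section{Submodules of finite codimension and finite generation}\label{sec:rank}

Let $A$ be a $\kk$-algebra.
If $M$ is a right $A$-module and $J\subseteq A$, we write $MJ$ for the span of the elements $my$ with $m\in M$ and $y\in J$.

\begin{lemma}\label{lem:rank}
Let $J$ be an ideal of $A$ which annihilates a submodule $N\subseteq M$ of finite codimension.
If $J$ is finitely generated as a left ideal, then $\dim_\kk MJ<\infty$.
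\end{lemma}

\begin{proof}
If $J=Ay_1+\dots+Ay_n$, then $MJ=My_1+\dots+My_n$.
Since $Ny_i=0$, each $My_i$ has dimension at most $\dim_\kk M/N$.
\end{proof}

Passing to $A^{\mathrm{op}}$ gives the same statement for left modules, with $J$ finitely generated as a right ideal.

\begin{remark}
We claim no novelty for the lemma.
It is the mechanism behind the textbook triangular matrix rings that fail to be noetherian on one side, and is an elementary relative of Lenagan's theorem on artinian ideals \cite{Len}.
\end{remark}

\section{A non-noetherian factor of $U(W_\Gamma)$}\label{sec:witt}

Put $x_\mu=(a+b\mu)t^\mu\in T$.
Then
\[
x_\nu x_\mu-x_\mu x_\nu=\bigl(\nu(a+b\nu)-\mu(a+b\mu)\bigr)t^{\mu+\nu}=(\nu-\mu)x_{\mu+\nu},
\]
so $\Phi(e_\mu)=x_\mu$ does define an anti-homomorphism.
Any right $B$-module is thus a left $U(W_\Gamma)$-module, with $um=m\,\Phi(u)$.

The right $T$-module $T/(a,b^2)T$ has a basis consisting of the classes of $t^\nu$ and $bt^\nu$, for $\nu\in\Gamma$.
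Let $w$ be the class of $1$ and let $v_\nu$ be the class of $bt^\nu$.
From $t^\nu x_\mu=(a+\nu+b\mu)t^{\mu+\nu}$ we read off
\begin{equation}\label{eq:action}
e_\mu v_\nu=\nu\,v_{\mu+\nu},\qquad e_\mu w=\mu\,v_\mu .
\end{equation}
Hence $N=\bigoplus_{\nu\in\Gamma}\kk v_\nu$ and $M=N\oplus\kk w$ are right $B$-modules.

\begin{theorem}[Sierra--\v{S}penko]\label{thm:main}
Let $0\neq\mu\in\Gamma$.
Then $I=B\,\Phi(p_\mu)\,B$ is finitely generated neither as a left ideal nor as a right ideal of $B$.
In particular, $B$ and $U(W_\Gamma)$ are neither left nor right noetherian.
\end{theorem}

\begin{proof}
By \eqref{eq:action},
\[
p_\mu v_\nu=\nu\bigl((\nu+3\mu)-(\nu+2\mu)-\mu\bigr)v_{\nu+4\mu}=0,
\qquad
p_\mu w=(9-4-4)\mu^2\,v_{4\mu}=\mu^2 v_{4\mu}.
\]
The first equation gives $NI=0$.
By the second, the submodule $MI$ contains $v_{4\mu}$; applying $e_\mu$ repeatedly, it contains $v_{n\mu}$ for all $n\geq4$.
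By Lemma~\ref{lem:rank}, $I$ is not finitely generated as a left ideal.

The other side follows by symmetry.
The assignment $a\mapsto -a$, $b\mapsto 1-b$, $t^\nu\mapsto t^\nu$, with products reversed, respects the relations $t^\nu a-at^\nu=\nu t^\nu$ and the other defining relations of $T$.
It therefore defines an anti-automorphism $\tau$ of order two, and
\[
\tau(x_\nu)=t^\nu\bigl(-a+(1-b)\nu\bigr)=-x_\nu .
\]
As $p_\mu=\frac12(e_\mu e_{3\mu}+e_{3\mu}e_\mu)-e_{2\mu}^2$, the element $\Phi(p_\mu)$ is fixed by $\tau$.
So $\tau(B)=B$ and $\tau(I)=I$, and $I$ is not finitely generated as a right ideal either.
The statement about $U(W_\Gamma)$ holds because $B^{\mathrm{op}}$ is a factor of it.
\end{proof}

\begin{remark}
The proof is unchanged if $B$ is replaced by $\Phi(U(L))$, where $L$ is any Lie subalgebra of $W_\Gamma$ containing $e_\mu$ and $e_{2\mu}$, and therefore $e_{3\mu}$ and $e_{4\mu}$.
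This covers the positive Witt algebra, and the algebras attached to submonoids of $\kk$ in \cite[Remark~4.4]{SS}.
\end{remark}

\begin{remark}\label{rem:families}
We indicate how $M$ is related to the other results of \cite{SS} on $W_\Gamma$; none of this was used above.
The identity $(a+b\mu)t^\mu=t^\mu(a+(b-1)\mu)$ places $B$ inside the double idealizer $\kk[a,b]+\bigl((a,b)T\cap T(a,b-1)\bigr)$, and $\tau$ exchanges the two one-sided ideals which occur here.

The three families of intermediate series modules \cite{KS,Su} arise as follows, in the notation of \cite[Section~3]{SS}.
First, $V_{(\alpha,\beta)}=T/(a-\alpha,b-\beta)T$.
Next, for $(\alpha,\beta)\neq(0,0)$ let $\mathfrak q$ be the kernel of the map $\kk[a,b]\to\kk[\epsilon]/(\epsilon^2)$ given by $a\mapsto\alpha\epsilon$, $b\mapsto\beta\epsilon$.
The vectors $w=1$ and $v_\nu=\epsilon t^\nu$ of $T/\mathfrak qT$ satisfy
\[
e_\mu v_\nu=\nu\,v_{\mu+\nu},\qquad e_\mu w=(\alpha+\beta\mu)\,v_\mu,
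\]
and their span modulo $\kk v_0$ is $A_{[\alpha:\beta]}$.
This is \cite[Proposition~3.5]{SS}.
Finally, the graded dual of $A_{[\alpha:\beta]}$, made into a right $B$-module by $\tau$, is $B_{[\alpha:\beta]}$.
In particular, $M/\kk v_0\cong A_{[0:1]}$.
Thus $M$ detects the obstruction at the point $(0,0)$ which is found in \cite{SS} by computing inside $T$.
\end{remark}

\section{Lie algebras of vector fields}\label{sec:fields}

Let $K$ be a field containing $\kk$, and let $\del\colon f\mapsto f'$ be a derivation of $K$ whose kernel is $\kk$.
Then $K\del$ is a Lie algebra over $\kk$, with $[f\del,g\del]=(fg'-f'g)\del$.
It acts on $M=K\oplus\kk w$ by
\begin{equation}\label{eq:div}
(f\del)\,u=fu'\quad(u\in K),\qquad (f\del)\,w=f' ;
\end{equation}
the module axiom for $w$ is the identity $fg''-gf''=(fg'-f'g)'$.
This is the extension defined by the classical divergence cocycle.
Formula \eqref{eq:action} is of this form, with $\del t^\nu=\nu t^\nu$, $e_\mu=t^\mu\del$ and $v_\nu=t^\nu$.

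A general subalgebra of $K\del$ has no preferred basis, so in place of $p_\mu$ we use the standard polynomial
\[
s_3(X_1,X_2,X_3)=\sum_{\sigma\in S_3}\sgn(\sigma)\,X_{\sigma(1)}X_{\sigma(2)}X_{\sigma(3)} .
\]
It is known that $s_3$ vanishes on vector fields on a line, viewed as operators on functions (see the discussion in \cite[Section~1]{Pet}); we check this below.
We also use the classical fact that finitely many elements of a differential field are linearly dependent over its constants if and only if their Wronskian $\Wr$ is zero \cite[Lemma~1.12]{vdPS}.

\begin{theorem}\label{thm:fields}
Let $L$ be an infinite-dimensional Lie $\kk$-subalgebra of $K\del$, and let $J$ be the ideal of $U(L)$ generated by all $s_3(X,Y,Z)$ with $X,Y,Z\in L$.
Then $J$ is finitely generated neither as a left ideal nor as a right ideal.
In particular, $U(L)$ is neither left nor right noetherian.
\end{theorem}

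\begin{proof}
For $u\in K$, \eqref{eq:div} gives
\begin{align*}
(f\del)(g\del)(h\del)\,u&=(fg'h'+fgh'')u'+(fg'h+2fgh')u''+fgh\,u''',\\
(f\del)(g\del)(h\del)\,w&=fg'h''+fgh''' .
\end{align*}
Every monomial here except $fg'h''$ is symmetric in two of $f,g,h$, and so disappears on antisymmetrising.
Thus
\[
JK=0,\qquad s_3(f\del,g\del,h\del)\,w=\Wr(f,g,h).
\]
Fix linearly independent $f\del,g\del\in L$.
The linear map $L\to JM$, $h\del\mapsto\Wr(f,g,h)$, has two-dimensional kernel, so $JM$ is infinite-dimensional.
By Lemma~\ref{lem:rank} for left modules, $J$ is not finitely generated as a right ideal.
The anti-automorphism $X\mapsto-X$ of $U(L)$ fixes each $s_3(X,Y,Z)$, which gives the other side.
\end{proof}

\begin{remark}
Suppose that $\kk$ is algebraically closed and that $K$ is the function field of an irreducible curve over $\kk$.
Any nonzero $\kk$-derivation $\del$ of $K$ has kernel $\kk$, and $K\del$ consists of all rational vector fields on the curve.
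So Theorem~\ref{thm:fields} recovers the non-noetherianity of the enveloping algebras of Krichever--Novikov algebras \cite{Buz} and of their infinite-dimensional subalgebras \cite{BI}.
Taking $K=\kk((t))$, it applies equally to formal vector fields in one variable.
\end{remark}

\end{document}
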